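\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The IVP for the intermediate long wave equation in exponentially weighted spaces: sharp unique continuation from two times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that two $H^2$ solutions of the intermediate long wave equation with depth $\delta$ coincide if their difference lies in $L^2(e^{2ax}dx)$ at two different times, for some $a>\pi/\delta$. Neither solution is required to be small or to belong to a weighted space. The result is optimal: rates $a_1,a_2$ at times $t_1<t_2$ force the solutions to coincide if and only if $a_1>\pi/\delta$ and $a_2\ge\pi/\delta$. We also show that every rate below $\pi/\delta$ persists forward in time.
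\end{abstract}

\section{Introduction and main results}

This paper concerns the initial value problem (IVP) for the intermediate long wave (ILW) equation
\begin{equation}\label{ilw}
\left\{
\begin{aligned}
u_t-\mathcal T_\delta u_{xx}+\delta^{-1}u_x+2uu_x&=0,\qquad x,t\in\R,\\
u(0)&=\phi,
\end{aligned}\right.
\end{equation}
where $\delta>0$ and $\mathcal T_\delta$ is the Fourier multiplier with symbol $-i\coth(\delta\xi)$. The equation describes internal waves in a stratified fluid of finite depth \cite{Jo,KKD}. Its shallow and deep water limits are the Korteweg--de Vries (KdV) and Benjamin--Ono (BO) equations. The IVP is globally well-posed in $H^2(\R)$, see \cite{ABFS}. By a \emph{solution} we always mean a real solution in $C(\R;H^2(\R))$.

We ask how fast the difference of two distinct solutions can decay in space at two different times. Linares and Ponce \cite{LP} discuss this problem, unique continuation asymptotic at infinity, for a family of nonlocal models that includes ILW.

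For KdV, Zhang \cite{Z} used inverse scattering to show that a solution supported in a half-line at two times is zero. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} treated pairs of solutions by Carleman estimates, when the difference decays faster than $e^{-ax_+^{3/2}}$ for every $a$. For BO, Iorio \cite{I} and Fonseca and Ponce \cite{FP} showed that a solution with enough polynomial decay at three times vanishes. Fonseca, Linares and Ponce \cite{FLP} proved that, at that level of decay, one can neither use two times nor pass to pairs of solutions. For ILW, the closest earlier result needs exact equality during an interval of time.

\begin{theorem}[Kenig, Ponce and Vega \cite{KPV}]
Let $s>5/2$ and let $u_1,u_2\in C([0,T];H^s)\cap C^1((0,T);H^{s-2})$ be real solutions of the ILW equation. If they agree on a nonempty open subset of $\R\times[0,T]$, then they agree everywhere.
\end{theorem}

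We know of no earlier uniqueness theorem for ILW based on decay at finitely many times, even with $u_2=0$. To state our results, put
\[
Z_a=\{f\in H^2(\R):\ e^{ax}f\in L^2(\R)\},\qquad a\ge0.
\]
These spaces decrease as $a$ increases, and they impose extra decay only as $x\to+\infty$.

\begin{theorem}[Persistence]\label{persist}
Let $u_1,u_2$ be solutions, $t_1<t_2$ and $0\le a<\pi/\delta$. If $(u_1-u_2)(t_1)\in Z_a$, then $e^{ax}(u_1-u_2)(t)$ is bounded in $L^2(\R)$ for $t\in[t_1,t_2]$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}[Unique continuation]\label{main}
Let $u_1,u_2$ be solutions and $t_1<t_2$. If
\[
(u_1-u_2)(t_1)\in Z_a\ \text{ for some } a>\pi/\delta,
\qquad (u_1-u_2)(t_2)\in Z_{\pi/\delta},
\]
then $u_1\equiv u_2$.
\end{theorem}

\begin{theorem}[The endpoint]\label{endpoint}
Given $t_1<t_2$, there is a solution $u$ such that $u(t_2)$ is a nonzero Gaussian and $u(t)\in Z_{\pi/\delta}$ for all $t\in[t_1,t_2]$.
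\end{theorem}

Combining these three theorems, with Gaussian data and $u_2=0$ in the first, we obtain a complete classification.

\begin{corollary}
Let $t_1<t_2$ and $a_1,a_2\ge0$. The implication
\[
(u_1-u_2)(t_j)\in Z_{a_j},\quad j=1,2\qquad\Longrightarrow\qquad u_1\equiv u_2
\]
holds for all pairs of solutions if and only if $a_1>\pi/\delta$ and $a_2\ge\pi/\delta$.
\end{corollary}

\begin{remark}
The symmetry $u(x,t)\mapsto u(-x,-t)$ gives the corresponding statements for decay as $x\to-\infty$. In particular, two solutions that agree on the same half-line at two times coincide. Also, if $\phi\ne0$ has compact support and $t>0$, then $u(t)\in Z_a$ exactly when $a<\pi/\delta$. The solitary waves of \cite{Jo}, with profiles $\kappa\sin(\kappa\delta)/(\cosh\kappa x+\cos\kappa\delta)$, realize every rate $0<\kappa<\pi/\delta$ on both sides.
\end{remark}

Our starting point is the work of Fonseca, Pastr\'an and Rodr\'iguez-Blanco \cite{FPR} on a dissipative perturbation of BO, which builds on \cite{I,FP}. Decay makes the Fourier transform smooth, while the symbol of their equation is singular at $\xi=0$. They localize Duhamel's formula at that frequency, and they use an exact identity of the equation to absorb the singular part of the nonlinear term.

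The symbol of ILW is smooth on the real line, but it has a pole at $\xi=i\pi/\delta$, and we apply their idea there. In the normalization \eqref{norm} below, $w=u_1-u_2$ satisfies
\[
\frac{d}{dt}\int e^{\kappa x}w\,dx=-\kappa^2\cot\kappa\int e^{\kappa x}w\,dx+\kappa\int e^{\kappa x}(u_1+u_2)w\,dx .
\]
The coefficient $-\kappa^2\cot\kappa$ tends to $+\infty$ as $\kappa\uparrow\pi$. Without the last term, the initial moment would vanish to infinite order at $\kappa=\pi$, where it is analytic. That term is not negligible, and we remove it exactly by replacing $e^{\kappa x}$ with a product of eigenfunctions of the two Lax operators. The modified moment is holomorphic in a sector of opening greater than $\pi$, which still forces it to vanish. A uniqueness theorem for the inverse spectral problem, Proposition \ref{inverse}, then gives $w=0$.

\begin{remark}
The Lax pair is the one studied by Kodama, Ablowitz and Satsuma \cite{KAS}. We use it in a self-adjoint form, as do Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. The direct scattering transform has recently been studied by Perry and Wu \cite{PW}. Our proofs use no theorem from these papers. Comparing the evolution of scattering data with their analyticity is the idea of \cite{Z}. Testing a difference of potentials against products of eigenfunctions goes back to Borg \cite{B}. The proof of Theorem \ref{persist} adapts Kato's weighted energy estimate \cite{K}, and that of Theorem \ref{endpoint} uses the classical device of a shrinking radius of analyticity.
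\end{remark}

\subsection{Definitions and Notations}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $D=-i\partial_x$ and $\langle x\rangle=1+|x|$. The norm of $L^q(\R)$ is $\|\cdot\|_q$, and $\langle f,g\rangle$ is the bilinear pairing. The notation $A\lesssim B$ means $A\le CB$.

After replacing $u$ by $\delta u(\delta(x+t),\delta^2t)$, the equation becomes
\begin{equation}\label{norm}
u_t=\partial_xKu-\partial_x(u^2),\qquad K=D\coth D,
\end{equation}
and the critical rate becomes $\pi$. From now on we work with \eqref{norm}, and we take $t_1=0$, $t_2=T$. Note that $\partial_xK=ip(D)$ with $p(\xi)=\xi^2\coth\xi$. For two solutions we put
\begin{equation}\label{weq}
w=u_1-u_2,\qquad v=u_1+u_2,\qquad\text{so that}\qquad w_t=\partial_xKw-\partial_x(vw).
\end{equation}

For $a\le b$ and $j\in\mathbb Z$, let
\[
H^j_{a,b}=e^{ax}H^j+e^{bx}H^j,\qquad \|f\|_{H^j_{a,b}}=\|(e^{ax}+e^{bx})^{-1}f\|_{H^j}.
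\]
Its dual is $e^{-ax}H^{-j}\cap e^{-bx}H^{-j}$. Suppose that $\sigma$ is holomorphic and $O(\langle\xi\rangle^n)$ on the strip $-b\le\Im\xi\le-a$. We set $\sigma(D)(e^{cx}f)=e^{cx}\sigma(D-ic)f$ for $c=a,b$. By the Paley--Wiener theorem the two definitions agree on $e^{ax}H^j\cap e^{bx}H^j$. Hence $\sigma(D)$ maps $H^j_{a,b}$ to $H^{j-n}_{a,b}$. These operators compose as their symbols do, and the transpose of $\sigma(D)$ is $\sigma(-D)$.

Let $\mathcal E^j=\bigcup_{a,b}H^j_{a,b}$ and $\mathcal E=\bigcup_j\mathcal E^j$. For $f,F\in\mathcal E$ we write $F=e^{2D}f$ if
\begin{equation}\label{shift}
\langle F,g\rangle=\langle f,g(\cdot+2i)\rangle\qquad\text{for all } g(x)=e^{-x^2+cx},\ c\in\C.
\end{equation}
This is a weak form of $F(x)=f(x-2i)$. Finally, $C^j_\varepsilon$ is the space of $C^j$ functions with finite norm $\sum_{l\le j}\|e^{-\varepsilon|x|}\partial_x^lf\|_\infty$.

\section{Preliminary estimates}

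We begin with the rules of calculation for $e^{2D}$.

\begin{lemma}\label{rules}
\begin{description}
\item[(i)] The relation $F=e^{2D}f$ is equivalent to $e^{-D^2/4}F=e^{2D-D^2/4}f$, and it determines $F$. It is preserved by $\partial_x$ and by limits in $H^j_{a,b}$. It implies $e^{2D}(e^{ikx}f)=e^{2k}e^{ikx}F$ for $k\in\C$.
\item[(ii)] If $f_l,F_l\in\mathcal E^1$ and $F_l=e^{2D}f_l$ for $l=1,2$, then $e^{2D}(f_1f_2)=F_1F_2$ and $e^{2D}\overline{F_1}=\overline{f_1}$.
\item[(iii)] If $f$ and $F=e^{2D}f$ lie in $H^j_{a,b}$ with $-\pi<a\le b<\pi$, then $D(F+f)=K(F-f)$.
\end{description}
\end{lemma}

\begin{proof}
The operator $e^{-D^2/4}$ is a multiple of convolution with $e^{-x^2}$, which is injective on $\mathcal E$. With this observation, (i) follows from \eqref{shift} and its derivative in $c$. To get (iii), apply $e^{-D^2/4}$ and use $\xi(e^{2\xi}+1)=\xi\coth\xi\,(e^{2\xi}-1)$.

Let $f,F\in\mathcal E^1$ satisfy \eqref{shift}. Then the Fourier transform of $e^{-(x-2i)^2}F$ is $e^{2\xi}$ times that of $e^{-x^2}f$, and both transforms are integrable. So $f$ extends continuously to $-2\le\Im x\le0$, holomorphically inside, with $f(x-2i)=F(x)$ and $e^{-x^2}f$ bounded. By the Phragm\'en--Lindel\"of principle the extension grows at most exponentially. Conversely, any such extension gives \eqref{shift} by Cauchy's theorem. Applying this to $f_1f_2$ and to $\overline{f_1(\bar x-2i)}$ proves (ii).
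\end{proof}

The Lax operator is $e^{2D}-D-u$. If $\zeta=e^{2k}$ and $z=\zeta-k$, then $\psi=e^{ikx}m$ solves $(e^{2D}-D-u)\psi=z\psi$ if and only if
\begin{equation}\label{meq}
\zeta e^{2D}m=(D+\zeta+u)m.
\end{equation}

\begin{lemma}\label{jost}
For each $M>0$ there is $R_0\ge1$ with the following property. Suppose that $\|u\|_{H^2}\le M$, $|\zeta|>R_0$ and $|\arg(-\zeta)|<3\pi/4$, and put $\varepsilon=1/(4|\zeta|)$. Then \eqref{meq} has a solution $m=m(x;\zeta)$, holomorphic in $\zeta$, with
\begin{equation}\label{mbound}
\|m-1\|_{C^2_\varepsilon}\le C_M|\zeta|^{-1/2}\le\tfrac12 .
\end{equation}
Every solution in $H^0_{-2,2}$ is a constant multiple of $m$.

If $u\in C([0,T];H^2)\cap C^1([0,T];L^2)$ and $\|u(t)\|_{H^2}\le M$, then $m$ lies in $C([0,T];C^2_\varepsilon)\cap C^1([0,T];C^0_\varepsilon)$, and $\|m_t\|_{C^0_\varepsilon}\lesssim\|u_t\|_2$.
\end{lemma}

\begin{proof}
Equation \eqref{meq} reads $q(D)m=um$, where
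\[
q(\xi)=(e^{2\xi}-1)\Bigl(\zeta-\frac{\xi}{e^{2\xi}-1}\Bigr).
\]
Write $\xi_-=\max(-\Re\xi,0)$. On the strip $|\Im\xi|\le2$ we have $\xi/(e^{2\xi}-1)=\xi_-+O(1)$. For large $R_0$, the second factor of $q$ therefore has modulus at least $c(|\zeta|+\xi_-)$. So the only zero of $q$ in the strip is a simple zero at the origin. Moreover, for $\varepsilon\le y\le2$,
\begin{equation}\label{qbound}
\int_\R\frac{d\xi}{|q(\xi\pm iy)|^2}\lesssim\frac1{y|\zeta|^2}+\frac1{|\zeta|}\lesssim\frac1{|\zeta|}.
\end{equation}

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $f\in H^0_{-y,y}$ define
\[
Gf=e^{yx}q(D-iy)^{-1}\bigl(e^{-yx}\chi f\bigr)+e^{-yx}q(D+iy)^{-1}\bigl(e^{yx}(1-\chi)f\bigr).
\]
Then $q(D)Gf=f$. Since $1/q$ is holomorphic for $0<|\Im\xi|\le2$, increasing $y$ does not change $Gf$. By \eqref{qbound} the two convolution kernels have $L^2$ norm $O(|\zeta|^{-1/2})$. They map $L^2$ into bounded continuous functions, and $L^1$ into $L^2$. Hence the operator $Gu:f\mapsto G(uf)$ has norm $O(|\zeta|^{-1/2}\|u\|_{H^j})$ on $C^j_\varepsilon$ for $j=0,2$, and norm $O(|\zeta|^{-1/2}\|u\|_2)$ on $H^0_{-2,2}$.

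We set $m=\sum_{n\ge0}(Gu)^n1$. This gives \eqref{meq} and \eqref{mbound}. Each term is holomorphic in $\zeta$, as one sees by computing it with $y=2$. The bounds on $Gu$ also give the stated dependence on $t$, with $m_t=(1-Gu)^{-1}G(u_tm)$.

For uniqueness, first let $q(D)f=0$ with $f=f_++f_-$ and $f_\pm\in e^{\pm2x}L^2$. Put $\sigma(\xi)=q(\xi)e^{-\xi^2/4}$. The function $r=\sigma(D)f_+=-\sigma(D)f_-$ lies in $e^{2x}L^2\cap e^{-2x}L^2$. Thus $\widehat r$ belongs to the Hardy space of the strip $|\Im\xi|<2$, and
\[
e^{-D^2/2}f(x)=\frac1{2\pi}\Bigl(\int_{\R-2i}-\int_{\R+2i}\Bigr)e^{ix\xi-\xi^2/4}\,\frac{\widehat r(\xi)}{q(\xi)}\,d\xi=\frac{i\,\widehat r(0)}{q'(0)} .
\]
So $f$ is constant. If now $f\in H^0_{-2,2}$ solves \eqref{meq}, then $f-G(uf)$ is a constant $c$, and hence $f=cm$.
\end{proof}

Next we study Green's functions. Let $u\in H^2$ be real, and put
\[
h_\pm(\xi)=\pm e^{2\xi}-\xi,\qquad L_\pm=h_\pm(D)-u,\qquad r_z(\xi)=(h_\pm(\xi)-z)^{-1}.
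\]
Both operators are self-adjoint on $L^2$, and $L_+\ge-\|u\|_\infty$. We take $z\notin[-\|u\|_\infty,\infty)$ for the sign $+$, and $z\notin\R$ for the sign $-$. Let $\gamma_0^\pm(\cdot,z)$ be the inverse Fourier transform of $r_z$. The unique $L^2$ solution of $(L_\pm-z)\gamma=\delta_0$, where $\delta_0$ is the Dirac mass, is
\begin{equation}\label{green}
\gamma^\pm=\gamma_0^\pm+(L_\pm-z)^{-1}(u\gamma_0^\pm)=\gamma_0^\pm+r_z(D)(u\gamma^\pm).
\end{equation}

\begin{lemma}\label{greenlem}
\begin{description}
\item[(i)] The functions $\gamma^\pm(\cdot,z)$ are holomorphic in $z$ with values in $L^2\cap L^4$. If $\eta=|\Im z|\ge\pi/4$, then
\[
\|\gamma^\pm\|_2\lesssim\eta^{-1/2},\qquad\|\gamma^\pm\|_4\lesssim\eta^{-1/4},\qquad\|\gamma^\pm-\gamma_0^\pm\|_4\lesssim\eta^{-5/4}.
\]
\item[(ii)] Fix $\eta\ne0$. In $L^4$, the function $e^{i\lambda x}\gamma^\pm(x,\lambda+i\eta)$ tends to $0$ as $\lambda\to-\infty$. As $\lambda\to+\infty$ it tends to
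\begin{equation}\label{limit}
i\operatorname{sgn}(\eta)\,\mathbf 1_{\{\eta x<0\}}\exp\Bigl(\eta x-i\int_0^xu\Bigr).
\end{equation}
\item[(iii)] If $\Im z<-\pi/2$, then $\gamma^+(x,z)=e^{-\pi x/2}\gamma^-(x,z+i\pi/2)$.
\item[(iv)] If $\Im z<0$ and $|z|$ is large, then
\[
|\gamma_0^+(x,z)-e^{\pi x}\gamma_0^+(x,z-i\pi)|\le|z|^{-1}(1+e^{\pi x}).
\]
\end{description}
\end{lemma}

\begin{proof}
(i) We have $|h_\pm'|\ge1/2$ outside an interval of length less than $1$. So the set $\{|h_\pm-\Re z|\le s\}$ has measure at most $8s+1$. It follows that $\|r_z\|_q\lesssim\eta^{1/q-1}$ for $q>1$ and $\eta\ge\pi/4$. The first formula in \eqref{green} now gives the $L^2$ bound. By the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\|\gamma_0^\pm\|_4\lesssim\|r_z\|_{4/3},\qquad\|r_z(D)f\|_4\lesssim\|r_z\|_4\|f\|_2 .
\end{equation}
The other two bounds follow from the second formula in \eqref{green}. Holomorphy follows in the same way, because $z\mapsto r_z\in L^q$ is holomorphic for $q>1$.

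(ii) Let $z=\lambda+i\eta$ with $|\lambda|$ large, let $1<q<\infty$, and put $\xi_\lambda=\frac14\log|\lambda|$. For $\xi\ge\xi_\lambda$ we have $|h_\pm'|\ge|\lambda|^{1/2}$, so this region contributes $O(|\lambda|^{-1/2})$ to $\int|r_z|^q$. For $\xi\le\xi_\lambda$ we have $e^{2\xi}\le1+|\xi+\lambda|/2$, and hence $|r_z(\xi)|\lesssim\langle\xi+\lambda\rangle^{-1}$. By dominated convergence, $r_z(\xi-\lambda)$ tends in $L^q$ to $0$ as $\lambda\to-\infty$, and to $(-\xi-i\eta)^{-1}$ as $\lambda\to+\infty$. Together with \eqref{green} and \eqref{HY}, this proves the first limit.

As $\lambda\to+\infty$, the operators
\[
e^{i\lambda x}(L_\pm-\lambda)e^{-i\lambda x}=\pm e^{2(D-\lambda)}-D-u
\]
converge to $-D-u$ on the $L^2$ functions with compact Fourier support. These form a common core, so the resolvents converge strongly. The first formula in \eqref{green} shows that $e^{i\lambda x}\gamma^\pm$ converges in $L^2$, and the second, with \eqref{HY}, gives convergence in $L^4$. The limit is the $L^2$ solution of $(-D-u-i\eta)\gamma=\delta_0$, which is \eqref{limit}.

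(iii) On the strip $0\le\Im\xi\le\pi/2$ we have $\Im h_+\ge-\pi/2$. So $(h_+-z)^{-1}$ is holomorphic there, bounded by $(|\Im z|-\pi/2)^{-1}$, and $O(\langle\xi\rangle^{-1})$. If $\Im z<-\pi/2-\|u\|_\infty$, the Neumann series for $\gamma^+$ therefore converges in $L^2\cap e^{-\pi x/2}L^2$. Since $h_+(\xi+i\pi/2)=h_-(\xi)-i\pi/2$, multiplication by $e^{\pi x/2}$ turns it into the Neumann series for $\gamma^-(\cdot,z+i\pi/2)$. The identity extends to $\Im z<-\pi/2$ by holomorphy in $L^2_{\rm loc}$.

(iv) Since $h_+(\xi-i\pi)=h_+(\xi)+i\pi$, the difference to be estimated is
\[
\frac1{2\pi}\Bigl(\int_\R-\int_{\R-i\pi}\Bigr)\frac{e^{ix\xi}\,d\xi}{h_+(\xi)-z}.
\]
We evaluate it by residues. A pole $k$ with $-\pi<\Im k<0$ satisfies
\[
e^{2\Re k}\sin(2\Im k)=\Im z+\Im k<\Im k<0.
\]
Hence $-\pi/2<\Im k<0$ and $e^{2\Re k}>1/2$. On this smaller strip $\Im h_+'<0$, so $h_+$ is injective there and there is at most one pole. For large $|z|$, the equation $e^{2k}-k=z$ forces $\Re k$ to be large, and so $|h_+'(k)|\ge|z|$. The residue $e^{ikx}/h_+'(k)$ satisfies the required bound.
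\end{proof}

\section{Theory in $Z_a$ for $a<\pi$}

In this section we prove persistence, and then use it to obtain a conservation law for the difference of two solutions.

\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{persist}]
On the strip $0\le\Im\xi\le a$ the symbol $p$ is holomorphic, and
\begin{equation}\label{imp}
\Im p(\xi)=2|\Re\xi|\Im\xi+o(1)\qquad\text{as }|\Re\xi|\to\infty.
\end{equation}
Hence $\Re(ip)\le C_a$ there. For $0<\nu\le1$ consider the linear problem
\[
w^\nu_t=\nu w^\nu_{xx}+\partial_xKw^\nu-\partial_x(vw^\nu),\qquad w^\nu(0)=w(0).
\]
The semigroup with symbol $e^{t(ip(\xi)-\nu\xi^2)}$ acts on $L^2\cap e^{-ax}L^2$, and it gains one derivative at the cost $C(\nu t)^{-1/2}$. Picard iteration gives a solution on $[0,T]$ such that $w^\nu$ and $g=e^{ax}w^\nu$ lie in $C_tL^2\cap L^2_tH^1$. We have
\[
g_t=\nu(\partial_x-a)^2g+ip(D+ia)g-(\partial_x-a)(vg).
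\]
Since $v$ is real,
\[
\frac12\frac d{dt}\|g\|_2^2\le\Bigl(a^2+C_a+\tfrac12\|v_x\|_\infty+a\|v\|_\infty\Bigr)\|g\|_2^2 .
\]
So $\|g(t)\|_2$ is bounded uniformly in $\nu$. The function $w^\nu-w$ solves the regularized equation with zero data and source $\nu w_{xx}$. The same estimate with $a=0$ gives $\|w^\nu-w\|_2=O(\nu)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{A conservation law for two solutions}

Let $M$ bound $\|u_j(t)\|_{H^2}$ for $j=1,2$ and $0\le t\le T$. For large $R$ put
\[
\Omega=\{z\in\C:\ |z|>R,\ |\arg(-z)|<2\pi/3\}.
\]
By the contraction principle, the equation $k=\frac12\log(-z-k)-\frac{i\pi}2$ has a holomorphic solution on $\Omega$ with
\begin{equation}\label{k}
k(z)=\tfrac12\log(-z)-\tfrac{i\pi}2+o(1)\qquad\text{as }|z|\to\infty.
\end{equation}
Here $\log$ is the principal branch. Then $\zeta=e^{2k}=z+k$ satisfies the hypotheses of Lemma \ref{jost}. Let $m_j$ be the function that the lemma associates with $u_j(t)$, and define
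\begin{equation}\label{A}
\psi_j(x,t;z)=e^{ik(z)x}m_j(x,t;\zeta),\qquad
A(z,t)=\int_\R w(x,t)\,\overline{\psi_1(x,t;\bar z)}\,\psi_2(x,t;z)\,dx
\end{equation}
whenever the integral converges.

For real $z\in\Omega$ put $\kappa=-2\Im k=\pi+o(1)$. Then $\zeta=|\zeta|e^{-i\kappa}$ and $\Im\zeta=\Im k=-\kappa/2$. Hence $\sin\kappa=\kappa/(2|\zeta|)$, and for large $R$,
\begin{equation}\label{kappa}
3\le\kappa\le\pi-\frac1{|\zeta|},\qquad|\overline{\psi_1}\psi_2|\le4\exp\Bigl(\kappa x+\frac{|x|}{2|\zeta|}\Bigr).
\end{equation}

\begin{proposition}\label{conserve}
Suppose that $w(0)\in Z_a$ for every $a<\pi$. Then, for real $z\in\Omega$,
\[
A(z,0)=\exp\bigl(2\kappa T\Re\zeta+O(|\zeta|^{1/2})\bigr)\,A(z,T).
\]
\end{proposition}

\begin{proof}
The proof has three steps.

\medskip\noindent
1. \emph{Evolution of the eigenfunctions.} Let $u=u_j$, $m=m_j$ and $V=V_j=u_x-iKu\in H^1$. Since $\widehat V=2i\xi(1-e^{2\xi})^{-1}\widehat u$, we have $e^{2D}V=V-2u_x$. Put
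\[
P=\partial_t+i\partial_x^2-2\zeta\partial_x-V.
\]
A direct computation and \eqref{norm} give
\begin{equation}\label{lax}
(D+\zeta+u)P-(P+2u_x)(D+\zeta+u)=iV_x-iu_{xx}-u_t-2uu_x=0.
\end{equation}
By Lemma \ref{jost}, $n=Pm$ is continuous in $(x,t)$ and belongs to $H^0_{-2,2}$. Lemma \ref{rules} (i)--(ii), together with \eqref{meq} and \eqref{lax}, yields
\[
\zeta e^{2D}n=(P+2u_x)\,\zeta e^{2D}m=(P+2u_x)(D+\zeta+u)m=(D+\zeta+u)n .
\]
The uniqueness part of Lemma \ref{jost} gives $n=c_j(t)m$. Evaluating at $x=0$, we see that $c_j$ is continuous and $|c_j(t)|\lesssim|\zeta|^{1/2}$. Therefore
\[
\varphi_j=\exp\Bigl(i\zeta x+i\zeta^2t-\int_0^tc_j\Bigr)m_j
\]
satisfies
\begin{equation}\label{phi}
\partial_t\varphi_j=-i\partial_x^2\varphi_j+V_j\varphi_j,\qquad(D+u_j)\varphi_j=\mu\,e^{2D}\varphi_j,
\end{equation}
where $\mu=\zeta e^{-2\zeta}=e^{-2z}>0$.

\medskip\noindent
2. \emph{The equation for the product.} Let $\Phi=\overline{\varphi_1}\varphi_2$. By \eqref{kappa} we can fix $b$ with $\kappa+1/(2|\zeta|)<b<\pi$. Then
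\[
\Phi\in C([0,T];H^2_{0,b})\cap C^1([0,T];H^0_{0,b}).
\]
Put $\Gamma=\varphi_2(-D+u_1)\overline{\varphi_1}=\mu\varphi_2\overline{e^{2D}\varphi_1}$. Lemma \ref{rules} (ii) gives $e^{2D}\Gamma=\overline{\varphi_1}(D+u_2)\varphi_2$. Both functions lie in $H^1_{0,b}$. With $J=\overline{\varphi_1}D\varphi_2-\varphi_2D\overline{\varphi_1}$, we have
\[
e^{2D}\Gamma+\Gamma=J+v\Phi,\qquad e^{2D}\Gamma-\Gamma=D\Phi-w\Phi.
\]
So Lemma \ref{rules} (iii) implies
\[
\partial_x(J+v\Phi)=\partial_xK\Phi-iK(w\Phi).
\]
Since $\overline{V_1}+V_2=v_x+iKw$, the first equation in \eqref{phi} gives $\Phi_t=J_x+(v_x+iKw)\Phi$. Eliminating $J$, we find
\begin{equation}\label{Phi}
\Phi_t=\partial_xK\Phi-v\Phi_x+i\bigl(\Phi Kw-K(w\Phi)\bigr).
\end{equation}

\medskip\noindent
3. \emph{Conservation.} Apply Theorem \ref{persist} with an exponent in $(b,\pi)$. By interpolation, $(1+e^{bx})w\in C([0,T];L^2)$. By \eqref{weq}, $w$ is then $C^1$ in time with values in the dual of $H^2_{0,b}$. Hence \eqref{weq} and \eqref{Phi} give
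\[
\frac d{dt}\langle w,\Phi\rangle=i\int w\Phi\,Kw\,dx-i\langle Kw,w\Phi\rangle,
\]
where the last pairing is that of $H^1_{0,b}$ with its dual. Now $Kw\in L^2$ and $w\Phi\in L^2\cap H^1_{0,b}$. Smooth truncations of $w\Phi$ converge in both spaces, so the pairing equals the integral. Thus $\langle w,\Phi\rangle$ is constant.

Finally, $z$ is real and $\Im(\zeta^2)=-\kappa\Re\zeta$, so
\[
\langle w,\Phi\rangle=\exp\Bigl(2\kappa t\Re\zeta-\int_0^t(\overline{c_1}+c_2)\Bigr)A(z,t).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the vanishing of the modified moment forces the two potentials to agree. Time plays no role here, so we write $A(z)$ for the integral in \eqref{A}.

\begin{proposition}\label{inverse}
Let $u_1,u_2\in H^2(\R)$ be real, with $w=u_1-u_2\in Z_\pi$. If $A(z)=0$ for all sufficiently negative real $z$, then $w=0$.
\end{proposition}

\begin{proof}
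Let $\gamma_j^\pm$ be the Green's functions \eqref{green} for $u_j$. For a function $f(x,z)$ write $f^*(x,z)=\overline{f(x,\bar z)}$. Define
\begin{align*}
N_0(z)&=\int w(x)\,(\gamma_1^+)^*(x,z)\,\gamma_2^+(x,z)\,dx,\\
N_\pm(z)&=\int e^{\pi x}w(x)\,(\gamma_1^\pm)^*(x,z+\tfrac{i\pi}2)\,\gamma_2^\pm(x,z-\tfrac{i\pi}2)\,dx.
\end{align*}
Since $(1+e^{\pi x})w\in L^2$, Lemma \ref{greenlem} (i) shows that these functions are holomorphic wherever the Green's functions in them are defined.

\medskip\noindent
1. \emph{A functional equation.} Put
\[
\beta_j(x,z)=\gamma_j^+(x,z)-e^{\pi x}\gamma_j^+(x,z-i\pi).
\]
By Lemma \ref{rules} (i), $e^{2D}$ commutes with multiplication by $e^{\pi x}$. So both terms of $\beta_j$ solve $e^{2D}f=(D+u_j+z)f+\delta_0$. It follows that $e^{-ik(z)x}\beta_j$ solves \eqref{meq} for large negative $z$. This function lies in
\[
e^{-\kappa x/2}L^2+e^{(\pi-\kappa/2)x}L^2\subset H^0_{-2,2}.
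\]
By Lemma \ref{jost}, $\beta_j(\cdot,z)$ is a multiple of $\psi_j(\cdot\,;z)$. The hypothesis therefore gives $\int w\beta_1^*\beta_2\,dx=0$ for such $z$.

We expand this product, and apply Lemma \ref{greenlem} (iii) to both factors of the term containing $e^{2\pi x}$. The result is
\begin{equation}\label{fe}
N_+(z+\tfrac{i\pi}2)+N_+(z-\tfrac{i\pi}2)=N_0(z)+N_-(z).
\end{equation}
All four terms are holomorphic on the strip $|\Im z|<\pi/2$ with the half-line $[-\max_j\|u_j\|_\infty,\infty)$ removed. This set is connected, so \eqref{fe} holds on all of it.

\medskip\noindent
2. \emph{Limits along horizontal lines.} By Lemma \ref{greenlem} (ii), $N_0(\lambda+i\eta)$ with $\eta\ne0$ and $N_\pm(\lambda+i\eta)$ with $|\eta|\ne\pi/2$ tend to zero as $\lambda\to-\infty$.

As $\lambda\to+\infty$ we use \eqref{limit}, noting that the factors $e^{\pm i\lambda x}$ cancel. For $N_0$, and for $N_+$ with $|\eta|>\pi/2$, the two limiting Green's functions are supported on opposite half-lines. So the limit is again zero. For $|\eta|<\pi/2$ both are supported on $x>0$, and
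\begin{equation}\label{ell}
\lim_{\lambda\to+\infty}N_\pm(\lambda+i\eta)=\ell,\qquad
\ell=\int_0^\infty w(x)\,e^{i\int_0^xw}\,dx=-i\bigl(e^{i\int_0^\infty w}-1\bigr).
\end{equation}

\medskip\noindent
3. \emph{Two integrals that vanish.} For $\pm\Im z>0$ put
\[
Q_\pm(z)=N_+(z\pm\tfrac{i\pi}2)-N_0(z).
\]
These functions are holomorphic in their half-planes, and
\[
Q_+=-\int w\,\beta_1^*\gamma_2^+\,dx,\qquad Q_-=-\int w\,(\gamma_1^+)^*\beta_2\,dx.
\]
We claim that
\begin{equation}\label{Q}
|Q_\pm(z)|\lesssim\eta^{-3/2}\qquad\text{for }\eta=\pm\Im z\ge\pi/4.
\end{equation}
For bounded $\eta$ this follows from Lemma \ref{greenlem} (i). For large $\eta$, replace every Green's function by the free one. By the same lemma and H\"older's inequality, the error is $O(\eta^{-5/4}\eta^{-1/4})$. By Lemma \ref{greenlem} (i) and (iv), the free expression is at most $C|z|^{-1}\eta^{-1/2}\|(1+e^{\pi x})w\|_2$. This proves \eqref{Q}.

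Apply Cauchy's theorem on the half-strip $|\Re z|\le\Lambda$, $\pm\Im z\ge\pi/4$. By Step 2, \eqref{Q} and dominated convergence, the integrals over its vertical sides tend to zero as $\Lambda\to\infty$. Hence
\begin{equation}\label{Qint}
\lim_{\Lambda\to\infty}\int_{-\Lambda}^\Lambda Q_\pm(\lambda\pm\tfrac{i\pi}4)\,d\lambda=0.
\end{equation}

\medskip\noindent
4. \emph{Conclusion.} The function $N=N_++N_-$ is holomorphic and bounded on $|\Im z|\le\pi/4$. Using \eqref{fe} at $z=\lambda\pm i\pi/4$, we get
\[
Q_+(\lambda+\tfrac{i\pi}4)-Q_-(\lambda-\tfrac{i\pi}4)=N(\lambda+\tfrac{i\pi}4)-N(\lambda-\tfrac{i\pi}4).
\]
Integrate over $-\Lambda<\lambda<\Lambda$. The integral of the left side tends to zero by \eqref{Qint}. By Cauchy's theorem, the integral of the right side equals
\[
i\int_{-\pi/4}^{\pi/4}\bigl(N(\Lambda+i\eta)-N(-\Lambda+i\eta)\bigr)\,d\eta,
\]
which tends to $i\pi\ell$ by Step 2. So $\ell=0$, and \eqref{ell} gives $\int_0^\infty w\in2\pi\mathbb Z$.

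The uniqueness part of Lemma \ref{jost} shows that the hypotheses are preserved when $u_1$ and $u_2$ are translated by the same amount. Therefore $\int_x^\infty w\in2\pi\mathbb Z$ for every $x$. This integral is continuous in $x$, hence constant, and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We are given $w(0)\in Z_a$ with $a>\pi$, and $w(T)\in Z_\pi$. Fix $a'\in(\pi,a)$. By \eqref{k},
\[
i\bigl(k(z)-\overline{k(\bar z)}\bigr)\longrightarrow\pi\qquad\text{as }|z|\to\infty\text{ in }\Omega .
\]
Together with \eqref{mbound}, this shows that for large $R$,
\[
\bigl|\overline{\psi_1(x,0;\bar z)}\,\psi_2(x,0;z)\bigr|\le4(e^{x}+e^{a'x}),\qquad z\in\Omega.
\]
The right side is integrable against $|w(0)|$. So $A(\cdot,0)$ is holomorphic and bounded on $\Omega$.

For real $z\in\Omega$, \eqref{kappa} and the Cauchy--Schwarz inequality give
\[
|A(z,T)|\lesssim|\zeta|^{1/2}\|(1+e^{\pi x})w(T)\|_2 .
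\]
Since $\kappa\ge3$ and $\zeta=z+O(\log|z|)$, Proposition \ref{conserve} yields
\[
|A(z,0)|\lesssim e^{-\pi T|z|}\qquad\text{as }z\to-\infty.
\]

Consider $F(s)=A(-(s+R)^{4/3},0)$. It is holomorphic and bounded on $\Re s\ge0$, and it decays faster than any exponential on the positive axis. For $n>0$, the Phragm\'en--Lindel\"of principle in the two quadrants shows that $e^{ns}F(s)$ is bounded on the half-plane. It is therefore bounded by $\sup_{i\R}|F|$, which does not depend on $n$. Letting $n\to\infty$ gives $F=0$.

Thus $A(\cdot,0)=0$, and Proposition \ref{inverse} gives $u_1(0)=u_2(0)$. Uniqueness for the IVP completes the proof.
\end{proof}

\section{Proof of Theorem \ref{endpoint}}

Let $\Sigma=\{\xi\in\C:0\le\Im\xi<\pi\}$. Near $i\pi$ we have $p(\xi)=-\pi^2/(\xi-i\pi)+O(1)$, and the first term has negative imaginary part on $\Sigma$. Also, \eqref{imp} holds uniformly on $\Sigma$. So there is $C_0$ such that
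\begin{equation}\label{back}
\Im p(\xi)\le C_0\langle\Re\xi\rangle,\qquad|\xi|\le C_0\langle\Re\xi\rangle,\qquad\xi\in\Sigma.
\end{equation}

We solve \eqref{norm} backward from $u(T)=\alpha e^{-x^2}$, with $\alpha>0$ small. The equation for $f(s,\xi)=\widehat u(\xi,T-s)$ is
\begin{equation}\label{fix}
f=\alpha\sqrt\pi\,e^{-isp(\xi)-\xi^2/4}+B(f,f),
\end{equation}
where
\[
B(f,g)(s,\xi)=\frac{i\xi}{2\pi}\int_0^se^{-i(s-s')p(\xi)}\int_\R f(s',\xi-\eta)\,g(s',\eta)\,d\eta\,ds'.
\]
Put $\rho(s)=1+2C_0(T-s)$. Let $X$ be the real Banach space of continuous functions on $[0,T]\times\Sigma$ that are holomorphic in the interior of $\Sigma$, satisfy $f(s,-\bar\xi)=\overline{f(s,\xi)}$, and have finite norm
\[
\|f\|_X=\sup_{s,\xi}\ \langle\Re\xi\rangle^2e^{\rho(s)\langle\Re\xi\rangle}|f(s,\xi)|.
\]
By \eqref{back}, the first term on the right of \eqref{fix} has norm $O(\alpha)$ in $X$. The function $\langle\cdot\rangle$ is subadditive, and $\langle\cdot\rangle^{-2}*\langle\cdot\rangle^{-2}\lesssim\langle\cdot\rangle^{-2}$. Using \eqref{back} again, we obtain
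\[
\|B(f,g)\|_X\lesssim\|f\|_X\|g\|_X\sup_{s,\xi}\int_0^s|\xi|\,e^{-C_0(s-s')\langle\Re\xi\rangle}\,ds'\le\|f\|_X\|g\|_X.
\]

For small $\alpha$, the contraction principle gives a solution $f\in X$ of \eqref{fix}. Its restriction to real $\xi$ defines a real solution $u\in C([0,T];H^\infty)$ of \eqref{norm}, which extends to all times. By the Paley--Wiener theorem,
\[
\|e^{bx}u(T-s)\|_2=(2\pi)^{-1/2}\|f(s,\cdot+ib)\|_2\lesssim\|f\|_X
\]
uniformly for $0\le b<\pi$ and $0\le s\le T$. Letting $b\uparrow\pi$ and using Fatou's lemma, we conclude that $u(t)\in Z_\pi$ for $0\le t\le T$. \qed

\end{document}
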